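\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\title[Sharp regularity and rigidity of radiation fields]{Sharp regularity
and rigidity of radiation fields on Schwarzschild and Kerr spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\lap}{\Delta_{\omega}}
\DeclareMathOperator{\ord}{ord}
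\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We find the exact regularity at null infinity of linear waves on
Schwarzschild and Kerr spacetimes whose Cauchy data have an expansion in
powers of $1/r$. The rescaled wave is smooth at both past and future null
infinity only if the data are stationary to infinite order at spatial
infinity. More precisely, a singularity appears at most four orders after
the first non-stationary term of the data, and four is optimal. This holds
on a class of stationary ends with no further symmetry. In contrast,
smoothness at future null infinity alone leaves exactly half of the Taylor
coefficients of the data free. We also obtain the sharp exponents at the
Schwarzschild event horizon.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

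This paper determines how regular a linear wave is at null infinity when its
Cauchy data have a classical expansion at spatial infinity. We identify the
first singular term of the solution and show that its order measures, up to
a bounded error, how close the data are to being stationary.

Friedlander's radiation field \cite{F80} of a wave $u$ is the boundary value
of $\pa_t(ru)$ at null infinity. For the Schwarzschild metric
\[
 g_S=-\Big(1-\frac{2M}{r}\Big)dt^2+\Big(1-\frac{2M}{r}\Big)^{-1}dr^2
 +r^2d\omega^2,
\]
future null infinity $S_1^+$ is the boundary $1/r=0$ in the coordinates
\begin{equation}\label{eq:EF}
 (\bar\tau,\bar\rho,\omega)=\big(t-r-2M\log(r-2M),\,1/r,\,\omega\big).
\end{equation}
Past null infinity $S_1^-$ is obtained by replacing $t$ with $-t$. We study
the regularity of $ru$ up to these boundaries for the problem
\begin{equation}\label{eq:IVP}
 \Box_g u=0,\qquad (u,\pa_tu)|_{t=0}=(\phi,\psi),
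\end{equation}
where, for some $\lambda\in\R$ and some $\tilde\phi,\tilde\psi$ that are
smooth down to $1/r=0$,
\begin{equation}\label{eq:data}
 \phi=r^{-\lambda-1}\tilde\phi(1/r,\omega),\qquad
 \psi=r^{-\lambda-2}\tilde\psi(1/r,\omega).
\end{equation}

For $g=g_S$, Baskin and Wang \cite[Theorem 1.1]{BW} showed that $ru$ has an
expansion at spatial infinity whose $k$-th term is $C^{l,\delta}$ up to
$S_1^+$. Here $0<\lambda+k=l+\alpha$ with $l\in\N_0$ and $\alpha\in(0,1]$,
and $\delta=\min\{\alpha-\epsilon,1/2\}$. It is now known that solutions of
such problems are polyhomogeneous, and the order of the first singular term
is understood for generic data \cite{HV,KK}. Our question is which singular
terms occur for \emph{given} data. We treat the following backgrounds.

\begin{definition}\label{def:adm}
For $M\neq0$ and $J\in\R$ let
$g_{M,J}=g_S-4Jr^{-1}\sin^2\theta\,dt\,d\varphi$. A $t$-independent metric
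$g$ on $\R_t\times\{r>R\}$ is \emph{admissible} if the following holds in
the Cartesian coordinates $(t,r\omega)$. The components of $g-g_{M,J}$ are
smooth in $(1/r,\omega)$, their Taylor series has the form
$\sum_{k\geq3}r^{-k}h_k(\omega)$ with each $h_k$ polynomial in $\omega$, and
$\Ric(g)=O(r^{-6})$.
\end{definition}

Every Kerr metric with $M\neq0$ is admissible (Section~\ref{sec:comp}). The
definition is modelled on the multipole expansion of a general stationary
vacuum end of nonzero mass, due to Beig and Simon \cite{BS,SB}. For
admissible $g$ we still define $S_1^\pm$ by \eqref{eq:EF}. Our statements
refer to the part of $S_1^\pm$ near spatial infinity. On Schwarzschild they
hold along all of $S_1^\pm$ (Remark~\ref{rem:global}).

Regard $\phi$ as a $t$-independent function. The \emph{order of
stationarity} of the data is
\begin{equation}\label{eq:kappa}
 \kappa=\sup\big\{z:\ \psi=O(r^{-z-2})\text{ and }
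 \Box_g\phi=O(r^{-z-3})\big\}\in(\lambda+\N_0)\cup\{\infty\}.
\end{equation}
Our main result compares it with the regularity of the solution.

\begin{theorem}\label{thm:main}
Let $g$ be admissible and let $u$ solve \eqref{eq:IVP}--\eqref{eq:data},
where $\lambda$ is not a negative integer. Put $\sigma=1$ if $\lambda\in\Z$
and $\sigma=0$ otherwise.
\begin{enumerate}
\item For each sign, either $ru$ is smooth up to $S_1^\pm$, in which case we
set $\mu_\pm=\infty$, or there are $\mu_\pm\in\lambda+\N_0$ and
$0\neq c_\pm\in C^\infty(\Sph)$ such that near $S_1^\pm$
\[
 ru=v_\pm+c_\pm(\omega)\,r^{-\mu_\pm}\big(\log\tfrac1r\big)^{\sigma}
 +O(r^{-\mu_\pm-1+\epsilon})
\]
for all $\epsilon>0$, with $v_\pm$ smooth and the remainder conormal. Thus
$ru$ is $C^k$ up to $S_1^\pm$ if and only if $k<\mu_\pm$.
\item Let $\mu=\min\{\mu_+,\mu_-\}$. If $\lambda\notin\Z$, then
$\mu=\kappa$. If $\lambda\in\N_0$, then
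\[
 \kappa\leq\mu\leq\kappa+4 .
\]
\item On Schwarzschild, $\mu-\kappa$ takes each of the values $0,1,2,3,4$,
and the value $4$ occurs for every $\kappa\in\N_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rigid}
Let $g$ be admissible and let $\lambda$ be any real number. Then $ru$ is
smooth up to both $S_1^+$ and $S_1^-$ if and only if
\[
 \phi=O(r^{-1}),\qquad \Box_g\phi=O(r^{-\infty}),\qquad
 \psi=O(r^{-\infty}).
\]
On Schwarzschild, if $\phi=0$ or $\psi=0$, the same conditions characterize
smoothness up to $S_1^+$ alone.
\end{corollary}

\begin{remark}
The hypothesis $M\neq0$ is necessary. On Minkowski space
$u=(r^2-t^2)^{-1}$ has data of the form \eqref{eq:data} with $\kappa=1$,
and $ru$ is smooth up to both null infinities near spatial infinity.
\end{remark}

There is no such rigidity at a single null infinity, and on Kerr we can
describe all data with a given value of $\mu_+$. Write
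$r\phi\sim\sum\phi_zr^{-z}$ and $r\psi\sim\sum\psi_zr^{-z-1}$, where
$z\in\lambda+\N_0$. For $z\in\Z$ let $\Pi_z$ be the projection onto the
spherical harmonics whose degree $\ell$ satisfies
\[
 \ell-z\in\{0,2,4,\dots\}\cup\{-1,-3,-5,\dots\},
\]
and for $z\notin\Z$ let $\Pi_z=1$. We split the coefficients into a
\emph{free} part $\xi_z$ and a \emph{bound} part $\eta_z$:
\[
 \xi_z=\Pi_z\phi_z+(1-\Pi_z)\psi_z,\qquad
 \eta_z=(1-\Pi_z)\phi_z+\Pi_z\psi_z .
\]

\begin{theorem}\label{thm:one}
Let $g$ be a Schwarzschild or Kerr metric with $M\neq0$, and suppose that
$\lambda$ is not a negative integer. For every sequence $(\xi_z)$ in
$C^\infty(\Sph)$ there is exactly one sequence $(\eta_z^*)$ in
$C^\infty(\Sph)$ for which $ru$ is smooth up to $S_1^+$.

For data with coefficients $(\xi_z,\eta_z)$, let $z$ be the first order at
which $\eta_z\neq\eta_z^*$. If $z$ is an integer and $\eta_z-\eta_z^*$
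contains only harmonics of degree less than $z$, then $\mu_+=z+1$. In all
other cases $\mu_+=z$.
\end{theorem}

The theorem of Baskin and Wang has a second half, which concerns the event
horizon. Its sharp form is more elementary. We state it in the Kruskal
coordinates $U=e^{(r-t)/4M}\sqrt{r-2M}$ and $V=e^{(r+t)/4M}\sqrt{r-2M}$.

\begin{theorem}\label{thm:horizon}
Let $g=g_S$ with $M>0$, and let $\phi$ and $\psi$ be $(r-2M)^{\lambda/2}$
times smooth functions of $(\sqrt{r-2M},\omega)$. If $\lambda$ is a positive
integer, then $u$ is smooth up to the future horizon $\{U=0,\,V>0\}$.

If $\lambda\notin\Z$, let $\beta_0,\beta_1,\ldots\in C^\infty(\Sph)$ be
computed from the data by \eqref{eq:triangular}. If they all vanish, then
$u$ is smooth up to the future horizon. If $\beta_i$ is the first that does
not, then $ru=v+U^{\lambda+i}v'$ there, with $v,v'$ smooth and
$v'|_{U=0}=\beta_i$. The $k$-th term of \cite{BW}, recalled in
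\eqref{eq:kth}, lies in $C^\infty+U^{\lambda+\lceil k/2\rceil}C^\infty$, and
this exponent cannot be increased in general.
\end{theorem}

\begin{remark}
The restriction $\delta\le1/2$ in \cite{BW} is thus unnecessary at the
horizon, and by Corollary~\ref{cor:kth} it is also unnecessary at null
infinity. For $k\geq2$, Theorem~\ref{thm:horizon} corrects the horizon
statement of \cite[Theorem 1.1]{BW}, which has $\lambda+k$ in place of
$\lambda+\lceil k/2\rceil$. For example, when $\lambda=1/4$ the term with
$k=2$ can contain $U^{5/4}$, so it need not be $C^2$.
\end{remark}

Corollary~\ref{cor:rigid} is the scalar version of a conjecture about the
Einstein equations. The conjecture grew out of Friedrich's analysis of
spatial infinity \cite{Fr98,Fr04} and was formulated by Valiente Kroon
\cite{VK04} for time-symmetric data: if the data are regular at spatial
infinity and null infinity is smooth, then the data are static near
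infinity. Valiente Kroon \cite{VK10,VK12} proved versions of it for two
special classes of data, with the help of computer algebra. Our results
concern only the linear scalar equation.

The closest earlier work on that equation is by Frauendiener and Hennig
\cite{FH17,FH18}. On Schwarzschild they showed how logarithms at spatial
infinity can be removed step by step, tabulated the resulting conditions for
degrees and orders up to $4$, and observed numerically that the logarithms
spread along null infinity. They also remark that only very simple solutions
are regular everywhere. Hennig and Panosso Macedo \cite{HM} extended these
computations to axisymmetric waves on Kerr. We know of no earlier proof of
rigidity to all orders, even on Schwarzschild. The parity condition for
$\ell\geq z$ in Theorem~\ref{thm:one} is familiar from Minkowski space (see,
e.g., \cite{FuH}), while the one for $\ell<z$ is caused by the mass.
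Weighted Sobolev spaces of data that give a prescribed regularity were found
by Mason and Nicolas \cite{MN}. For scattering data, the logarithms
generated by the mass were computed by Kehrberger \cite{Ke} and
Kadar--Kehrberger \cite{KK}. Part (1) of Theorem~\ref{thm:main} follows the
methods of \cite{HV,KK}. The main novelty lies in parts (2) and (3) and in
Theorem~\ref{thm:one}.

The proof continues the terms of the expansion at spatial infinity to
complex values of $t/r$. Smoothness at $S_1^\pm$ turns out to mean that
their monodromy around $t/r=\pm1$ is translation by the imaginary time
$\pm4\pi iM$. If both conditions hold, the two translations cancel and there
is no monodromy around infinity. A residue computation shows that this is
impossible for non-stationary data.

Section~\ref{sec:comp} introduces the coordinates. In
Section~\ref{sec:exp} we construct the expansions and prove
Theorem~\ref{thm:horizon} and Theorem~\ref{thm:main}(1).
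Section~\ref{sec:mono} contains the monodromy argument and proves
Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:rigid}.
Theorem~\ref{thm:one} and Theorem~\ref{thm:main}(3) are proved in
Section~\ref{sec:one}.

\subsection{Notation}
We write $D_s=s\pa_s$ for any variable $s$, and $Z$ for a rotation vector
field on $\Sph$. A \emph{component} of a function is its coefficient with
respect to a standard spherical harmonic $Y=Y_{\ell m}$, and
$\Lambda=\ell(\ell+1)$. A function is \emph{flat} at a hypersurface if it
vanishes there to infinite order. Expansions at a boundary $s=0$ are always
conormal: they may be differentiated any number of times by $D_s$ and by
vector fields along the boundary, and they hold locally uniformly. A term
$s^z\log^ps$ is \emph{singular} unless $z\in\N_0$ and $p=0$.

\section{A compactification of the end}
\label{sec:comp}

We first check that the Kerr metric with $J=M\mathfrak a$ is admissible. In
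terms of Boyer--Lindquist coordinates $(t,\tilde r,\tilde\theta,\varphi)$,
define $r\omega=(x_1,x_2,x_3)$ by
$x_1+ix_2=(\tilde r^2+\mathfrak a^2)^{1/2}\sin\tilde\theta\,e^{i\varphi}$
and $x_3=\tilde r\cos\tilde\theta$. With
$\Sigma=\tilde r^2+\mathfrak a^2\cos^2\tilde\theta$, the metric is the
Minkowski metric plus
\[
 \frac{2M\tilde r}{\Sigma}\Big(dt-\mathfrak a\,
 \frac{x_1dx_2-x_2dx_1}{\tilde r^2+\mathfrak a^2}\Big)^2
 +\frac{2M\tilde r\,\Sigma\,d\tilde r^2}
 {(\tilde r^2+\mathfrak a^2)(\tilde r^2-2M\tilde r+\mathfrak a^2)} .
\]
The claim follows because $\tilde r/r=1+O(r^{-2})$ is a power series in
$r^{-2}$ with coefficients polynomial in $\omega$.

Now let $g$ be any admissible metric, and put
\[
 y=r-M,\qquad w=(y^2-M^2)^{1/2}u .
\]
The ratio $w/(ru)$ is a smooth function of $1/r$ that equals $1$ at
infinity, so we may work with $w$ in place of $ru$. It satisfies $Pw=0$,
where $P=r^2(y^2-M^2)^{-1/2}\,\Box_g\,(y^2-M^2)^{-1/2}$. For $g_{M,J}$, up
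to terms quadratic in $J$, this operator is
\[
 \pa_y^2-\frac{(y+M)^2}{(y-M)^2}\pa_t^2+\frac{\lap}{y^2-M^2}
 +\frac{M^2-4J(y+M)\pa_t\pa_\varphi}{(y^2-M^2)^2}.
\]
In general $P\sim\sum_{j\geq0}P_j$, where $y^jP_j$ is a sum of products of
two of the operators
\begin{equation}\label{eq:frame}
 \pa_t,\quad \pa_y,\quad y^{-1}Z,\quad y^{-1},
\end{equation}
with coefficients polynomial in $\omega$. The remainders have the same form,
with coefficients smooth in $(1/y,\omega)$. The first four terms are
\begin{equation}\label{eq:Pj}
\begin{aligned}
 P_0&=\pa_y^2-\pa_t^2+y^{-2}\lap,\\
 P_1&=-4My^{-1}\pa_t^2,\\
 P_2&=-8M^2y^{-2}\pa_t^2-4Jy^{-3}\pa_t\pa_\varphi+M^2y^{-4}(\lap+1),\\
 P_3&=-12M^3y^{-3}\pa_t^2-4JMy^{-4}\pa_t\pa_\varphi+y\,\Box'\,y^{-1}.
\end{aligned}
\end{equation}
To define $\Box'$, regard $h=y^{-3}h_3(\omega)$ as a tensor on Minkowski
space with coordinates $(t,y\omega)$, metric $g_0$ and wave operator
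$\Box_0$. Let $\bar h=h-\frac12(\tr h)g_0$. Then $\Box'$ is the variation of
the wave operator in the direction $h$:
\begin{equation}\label{eq:boxprime}
 \Box'=-\pa_\alpha\bar h^{\alpha\beta}\pa_\beta-\tfrac12(\tr h)\Box_0 .
\end{equation}

For a formal sum $f$ of homogeneous functions on $\R^3\setminus0$, let
$I(f)$ be the integral over the unit sphere of its term of degree $-3$. The
divergence theorem on an annulus gives $I(\pa_if)=0$, so we may integrate by
parts under $I$. The hypothesis on $\Ric(g)$ is used only in the next lemma.

\begin{lemma}\label{lem:mean}
Every Cartesian component of $h_3$ has mean zero on $\Sph$.
\end{lemma}

\begin{proof}
The metric $g_{M,J}$ agrees to first order in $J$ with the Kerr metric in
Boyer--Lindquist form, so $\Ric(g_{M,J})=O(r^{-6})$. The term of degree $-5$
in $\Ric(g)$ is therefore the linearized Ricci tensor of $h$. Hence
$\mathcal Gh=0$, where $\mathcal G$ is the linearized Einstein operator of
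$g_0$. This operator is formally self-adjoint, so
$I(\langle\mathcal Gk,h\rangle)=0$ for every $t$-independent symmetric
tensor $k$ with quadratic coefficients. Given $\alpha$ and $\beta$, choose a
spatial index $i\notin\{\alpha,\beta\}$ and take
$\bar k=x_i^2\,dx^\alpha dx^\beta$. This tensor is divergence free, so
$\mathcal Gk=-\frac12\Box_0\bar k=-dx^\alpha dx^\beta$.
\end{proof}

Near $S_1^+$ we use $\tau=t-y-2M\log y$ and $\rho=1/y$, which define the
same smooth structure as \eqref{eq:EF}. In these coordinates
$\pa_t=\pa_\tau$ and $\pa_y=-\rho^2\pa_\rho-(1+2M\rho)\pa_\tau$, so
\[
 y^2(P_0+P_1)=2(1+2M\rho)\pa_\tau\pa_\rho+D_\rho^2+D_\rho+\lap
 +2M\pa_\tau+4M^2\pa_\tau^2 .
\]
It follows that
\begin{equation}\label{eq:scri}
 y^2P=2\pa_\tau\pa_\rho+Q,
\end{equation}
where $Q$ is a polynomial in $\pa_\tau,D_\rho,Z$ with coefficients smooth in
$(\rho,\omega)$ and independent of $\tau$.

Near spatial infinity, for $t\geq0$, we define $a\in(0,1]$ and small $b>0$
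by
\begin{equation}\label{eq:ab}
 \tau=-\frac1b+2M\log b,\quad \rho=ab,\qquad\text{so that}\quad
 t=(1-a)y-2M\log a .
\end{equation}
Null infinity is $a=0$, spatial infinity is $b=0$, and the initial surface
is exactly $a=1$. These coordinates are a variant of Friedrich's
\cite{Fr04}. We have $D_\rho=D_a$ and
$\pa_\tau=b(1+2Mb)^{-1}(D_b-D_a)$, so each operator in \eqref{eq:frame}
contains a factor of $b$. Therefore
\begin{equation}\label{eq:L}
\begin{gathered}
 L:=(1+2Mb)\,y^2P=L_0+bL_1,\\
 L_0=2\pa_a(D_b-D_a)+D_a^2+D_a+\lap,
\end{gathered}
\end{equation}
where $L_1$ is a polynomial of degree two in $D_a,D_b,Z$ with coefficients
smooth in $(a,b,\omega)$.

As in \cite{BW}, we use the time function $T=\log b-a$. With respect to the
principal symbol of $L$,
\[
 \langle dT,dT\rangle=-2-a(2-a)+O(b),\qquad
 \langle da,da\rangle=-a(2-a)+O(a^2b),
\]
and $\langle dT,-da\rangle=-1-a(2-a)+O(b)$. Fix $T_0$ very negative and let
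$\Omega=\{0<a\leq1,\ T\leq T_0\}$. In the coordinates $(a,\log b,\omega)$
the coefficients of $L$ are bounded on $\Omega$ with all their derivatives.
Both $T$ and $-a$ are time functions on $\Omega$, and $a=0$ is a null future
boundary. The Cauchy data at $a=1$ thus determine a unique smooth solution
on $\Omega$. Reversing time preserves admissibility, so the same
constructions apply for $t\leq0$.

\section{Expansions of solutions}
\label{sec:exp}

\subsection{At the event horizon}
Here a classical progressing wave expansion (see, e.g., \cite{F75}) gives
complete information.

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
In Kruskal coordinates the equation is
\[
 \pa_U\pa_V(ru)=K(ru),\qquad
 K=4M^2e^{-r/2M}r^{-3}\Big(\frac{2M}r-\lap\Big)\sim\sum_{j\ge0}(UV)^jK_j .
\]
For $z\in\lambda+\N_0$ define differential operators $C_j(z)$ on $\Sph$ by
\begin{equation}\label{eq:Cj}
 C_0=1,\qquad j(j+z)C_j(z)=\sum_{i<j}K_{j-1-i}C_i(z).
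\end{equation}
Then $U^z\sum_j(UV)^jC_j(z)f$ is a formal solution for every
$f\in C^\infty(\Sph)$, and so is the same series with $U$ and $V$ exchanged.
On $t=0$ we have $U=V=:X$, and $4M\pa_t=D_V-D_U$. Since $\lambda+i\neq0$,
the equations
\begin{equation}\label{eq:triangular}
\begin{aligned}
 r\phi&\sim\sum_{i,j\geq0}X^{\lambda+i+2j}C_j(\lambda+i)(\alpha_i+\beta_i),\\
 4Mr\psi&\sim\sum_{i,j\geq0}(\lambda+i)X^{\lambda+i+2j}C_j(\lambda+i)
 (\alpha_i-\beta_i)
\end{aligned}
\end{equation}
determine $\alpha_i,\beta_i\in C^\infty(\Sph)$ recursively.

By Borel's lemma there is a smooth function $v_1$ whose Taylor series along
$U=0$ is $\sum U^i(UV)^jC_j(\lambda+i)\beta_i$. Define $v_2$ in the same way
along $V=0$, using the $\alpha_i$. The function
$v_3=ru-U^\lambda v_1-V^\lambda v_2$ has Cauchy data that are flat at $X=0$,
and $(\pa_U\pa_V-K)v_3$ is smooth on the closed quadrant $U,V\geq0$. Extend
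the data and the source smoothly and solve in the Kruskal spacetime. By
finite speed of propagation, $v_3$ is smooth on the closed quadrant. This
proves the assertions about $u$.

The coordinates of \cite{BW} are $a_e=e^{-(t+r)/2M}$ and $b_e=V$, and their
$k$-th term is a constant multiple of
\begin{equation}\label{eq:kth}
 b_e\prod_{i=0}^{k-1}(D_{b_e}-\lambda-i)\,u .
\end{equation}
We have $r-2M=a_eb_e^2$ and $U=a_eb_e\,e^{r/2M}$. The singular part of $u$
is therefore a series in the monomials $(a_eb_e)^{\lambda+i}(a_eb_e^2)^j$.
The product in \eqref{eq:kth} annihilates exactly those with $i+2j<k$, and
the others have $i+j\geq\lceil k/2\rceil$. For optimality take $\beta_0=Y$
and $\beta_i=0$ for $i>0$. By \eqref{eq:Cj}, the coefficient of
$(a_eb_e)^\lambda(a_eb_e^2)^jY$ is a polynomial in $\Lambda$ of degree
exactly $j$. It is nonzero for large $\ell$.
\end{proof}

\subsection{At null infinity}
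Let $\cA$ be the Fr\'echet space of smooth functions on
$(0,1]_a\times\Sph$ that have an expansion
\[
 \sum_{j\geq0}g_j(\omega)a^j+\sum_{j\geq0}\sum_{p=0}^{2j+1}
 g_{jp}(\omega)a^{\lambda+j}\log^pa
\]
at $a=0$. Let $L_0(z)$ denote $L_0$ with $D_b$ replaced by $z$.

\begin{lemma}\label{lem:cyl}
Let $z\in\lambda+\N_0$ and $H\in\cA$. Every smooth solution of
$L_0(z)G=H$ on $(0,1]\times\Sph$ belongs to $\cA$.
\end{lemma}

\begin{proof}
We may assume that $G$ is real. With $\varpi=a(2-a)$ we have
$L_0(z)=-\pa_a\varpi\pa_a+2z\pa_a+\lap$. The energy
$e(a)=\int_{\Sph}\varpi(\pa_aG)^2+|\nabla_\omega G|^2+G^2$ satisfies
\[
 |e'|=\Big|\int_{\Sph}(4z-\varpi')(\pa_aG)^2+2(G-H)\pa_aG\Big|
 \leq Ca^{-1}e+\|H\|_{L^2}^2 .
\]
By Gronwall's inequality, $G$ and $D_aG$ are $O(a^N)$ in $L^2(\Sph)$ for
some $N\in\R$ depending only on $z$ and $\lambda$. The same $N$ serves for
$\lap^jG$ and then, by the equation, for all $D_a$-derivatives. Decrease $N$
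so that $N\notin\Z\cup(\lambda+\Z)$, and write the equation as
\begin{equation}\label{eq:indicial}
 2D_a(z-D_a)G=a\big(H-(D_a^2+D_a+\lap)G\big).
\end{equation}
If $G\in\cA+O(a^N)$, the right side lies in $a\cA+O(a^{N+1})$. Inverting
$D_a(z-D_a)$ raises powers of $\log a$ by at most two, and only at the
exponents $0$ and $z$, and the kernel of this operator lies in $\cA$. Hence
$G\in\cA+O(a^{N+1})$, and we iterate.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $f$ be smooth on $\Omega$ up to $a=0$ and flat at $b=0$. Then the
solution of $Lv=f$ with zero data at $a=1$ has the same two properties.
\end{lemma}

\begin{proof}
Subtracting a Borel sum of the Taylor series of $v$ at $a=1$, we may assume
that $f$ is flat there. Suppose first that $f$ vanishes for small $b$.
Extend $L$ and $f$ across the null boundary $a=0$. Local hyperbolic theory
then shows that $v$ is smooth up to $a=0$. Let $\mathcal E_N(T)$ be the
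energy, on a level set of $T$, of all derivatives of $v$ of order at most
$N$ in $\pa_a,D_b,Z$, including their $L^2$ norms. There is no flux through
$a=1$, and the flux through $a=0$ is outgoing. Since the coefficients are
uniformly bounded,
\[
 \mathcal E_N(T)\leq C_N\int_{-\infty}^Te^{C_N(T-T')}\|f(T')\|_{N}^2\,dT',
\]
where $\|\cdot\|_N$ is the $L^2$ norm of the same derivatives and $C_N$ is
independent of $f$. For flat $f$ the right side is $O(e^{KT})$ for every
$K$. The general case follows by cutting $f$ off near $b=0$ and passing to
the limit.
\end{proof}

\begin{proposition}\label{prop:phg}
For every real $\lambda$ and small $b_0>0$ we have
$w\in b^\lambda C^\infty([0,b_0];\cA)$. In particular
$w\sim\sum_{z\in\lambda+\N_0}b^zG_z$ with $G_z\in\cA$.
\end{proposition}

\begin{proof}
Since $D_a=-y\pa_y-(y+2M)\pa_t$, the Cauchy data of $w$ at $a=1$ lie in
$b^\lambda C^\infty$. By \eqref{eq:L}, a formal solution $\sum b^zG_z$ must
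satisfy $L_0(z)G_z=H_z$. Here $H_z$ is obtained from the earlier terms by
applying polynomials in $D_a,Z$ with smooth coefficients. These equations
are hyperbolic on $(0,1]\times\Sph$, so the data determine the $G_z$, and
$G_z\in\cA$ by Lemma~\ref{lem:cyl}. Let
$w_1\in b^\lambda C^\infty([0,b_0];\cA)$ be a Borel sum with the same Cauchy
data as $w$.

The function $aLw_1$ is flat at $b=0$. It takes values in $D_a\cA$, because
$aL-2D_a(D_b-D_a)$ maps $\cA$-valued functions to $a\cA$-valued ones and
$a\cA\subset D_a\cA$. For every $z$, the operator $D_b-z$ is invertible on
functions that are flat at $b=0$. Hence $D_b-D_a$ is invertible on sums
$a^z\sum_{p\leq p_0}c_p(b,\omega)\log^pa$ with flat coefficients. We can
therefore remove the terms of the expansion of $aLw_1$ at $a=0$ in order of
increasing exponent. A second Borel summation gives an $\cA$-valued function
$w_2$, flat at $b=0$ and zero near $a=1$, such that $L(w_1+w_2)$ is flat at
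both $a=0$ and $b=0$. Lemma~\ref{lem:flat} applies to $w-w_1-w_2$.
\end{proof}

Substituting $a=\rho/b$ gives an expansion
$w\sim\sum c_{zp}(\tau,\omega)\rho^z\log^p\rho$ at $S_1^+$.

\begin{proposition}\label{prop:lead}
The coefficient $c_{zp}$ of each singular term is a polynomial in $\tau$ of
degree at most $z-\lambda$. The function $w$ is smooth up to $S_1^+$ if and
only if every $G_z$ is smooth up to $a=0$.

Suppose that $\lambda$ is not a negative integer and that $G_n$ is the first
term that is not smooth. Then its first singular term is
$c(\omega)a^n(\log a)^\sigma$ with $c\neq0$, and the only singular term of
$w$ with exponent less than $n+1$ is $c(\omega)\rho^n(\log\rho)^\sigma$.
\end{proposition}

\begin{proof}
Let $(z,p)$ be singular. If $z\neq0$, the coefficient of
$\rho^{z-1}\log^p\rho$ in $y^2Pw=0$ expresses
$\pa_\tau(zc_{zp}+(p+1)c_{z,p+1})$, by \eqref{eq:scri}, in terms of singular
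coefficients of lower exponent. The operators acting on those coefficients
do not depend on $\tau$. If $z=0$, the coefficient of
$\rho^{-1}\log^{p-1}\rho$ does the same for $p\,\pa_\tau c_{0p}$. The first
claim follows by induction, upward in $z$ and downward in $p$.

Consequently the coefficient of a singular term $a^z\log^pa$ in $w$ is $b^z$
times a polynomial in $1/b$ and $\log b$. It also lies in
$b^\lambda C^\infty$, so it is a linear combination of
$b^\lambda,b^{\lambda+1},\dots,b^z$. The coefficient of $b^{z'}$ in it is
the coefficient of $a^z\log^pa$ in $G_{z'}$. This proves the second claim.
It also shows that neither $w$ nor $G_n$ has a singular term of exponent
less than $n$, and that the singular terms of exponent $n$ in $w$ are $b^n$
times those in $G_n$.

Finally, $H_n$ is smooth. By \eqref{eq:indicial}, the operator
$D_a(n-D_a)$ maps the singular terms of lowest exponent in $G_n$ to a smooth
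function that vanishes at $a=0$. They must therefore reduce to
$c\,a^n(\log a)^\sigma$.
\end{proof}

This proves Theorem~\ref{thm:main}(1), with $\mu_+=n$ and $c_+=c$.

\begin{corollary}\label{cor:kth}
Let $0<\lambda+k=l+\alpha$ with $l\in\N_0$ and $\alpha\in(0,1]$. If the
integers $n_i$ are large enough, the $k$-th term
$\prod_{i<k}(D_{\bar\rho}-D_{\bar\tau}-\lambda-i)^{n_i}(ru)$ of \cite{BW} is
$C^{l,\delta}$ up to $S_1^+$ for every $\delta<\alpha$.
\end{corollary}

\begin{proof}
The singular terms of exponent less than $\lambda+k$ are multiples of
$\bar\tau^i\bar\rho^{\lambda+j}\log^p\bar\rho$ with $0\leq i\leq j<k$. The
product annihilates them.
\end{proof}

\begin{remark}\label{rem:global}
On Schwarzschild, with data smooth in $r>2M$, the expansion holds for all
$\tau$. Indeed, the singular coefficients are polynomials, so the singular
terms have a Borel sum $w_s$ defined for all $\tau$, and $y^2Pw_s$ is smooth
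up to $\rho=0$. Cut $w-w_s$ off to small $\rho$. The result solves an
equation with smooth source, and it has smooth Cauchy data on the spacelike
surface $\tau-\rho=\tau_0$ if $\tau_0$ is very negative. Since $y^2P$
extends across the null boundary $\rho=0$ as a wave operator, $w-w_s$ is
smooth up to that boundary.
\end{remark}

\section{Monodromy and rigidity}
\label{sec:mono}

\subsection{A criterion for smoothness}
Put $x=t/y$. Let $\cF$ be the space of formal sums
$\sum_{z\in\lambda+\N_0}y^{-z}F_z(x,\omega)$ of the following kind. Each
$F_z$ is a formal sum over spherical harmonics, and its components are
holomorphic germs at $x=0$ that continue along every path in
$\mathbb C\setminus\{\pm1\}$. The \emph{order} of such a sum is the least
$z$ with $F_z\neq0$. The operator $\pa_t$ raises the order by at least one,
so power series in $\pa_t$ act on $\cF$. The operator $P$ also acts on
$\cF$, because each $P_j$ couples a harmonic to only finitely many others.

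On a component, $P_0(y^{-z}F)=-y^{-z-2}\mathcal H_zF$, where
\[
 \mathcal H_z=(1-x^2)\pa_x^2-2(z+1)x\pa_x+\Lambda-z(z+1).
\]
This operator is Fuchsian. Its exponents at $x=\pm1$ are $0$ and $-z$, and
its exponents at infinity correspond to $x^{\ell-z}$ and $x^{-\ell-1-z}$.
The other $P_j$ act by operators with polynomial coefficients in $x$. There
is therefore a unique $\hat w=\sum y^{-z}F_z\in\cF$ with $P\hat w=0$ whose
Cauchy data are the asymptotic series of those of $w$. By variation of
constants, near each of $1,-1,\infty$ its components are finite sums of
holomorphic functions multiplied by powers and logarithms of the local
coordinate.

The order of a formal solution is the order of its Cauchy data. The data of
$\pa_tu$ are $\psi$ and $\pa_t^2u|_{t=0}$, and the equation expresses the
latter through $\Box_g\phi$ and $\psi$. So \eqref{eq:kappa} says that
\begin{equation}\label{eq:ordkappa}
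 \ord(\pa_t\hat w)=\kappa+1 .
\end{equation}

Let $\cT_\pm:\cF\to\cF$ be continuation along the loop that runs from $0$
toward $\pm1$, circles that point counterclockwise, and returns. These
operators commute with $P$ and $\pa_t$. Define
\[
 \cM_\pm=\exp\big(2\pi i\lambda\mp4\pi iM\pa_t\big)\,\cT_\pm,\qquad
 N_\pm=\cM_\pm-1 .
\]

\begin{proposition}\label{prop:crit}
If $w$ is smooth up to $S_1^\pm$, then $N_\pm\hat w=0$. If $\lambda$ is not
a negative integer, then
\[
 \mu_\pm=\ord(N_\pm\hat w).
\]
When this is finite, the leading coefficient of $N_\pm\hat w$ has components
holomorphic at $x=\pm1$, and its value there is a nonzero constant times
$c_\pm$.
\end{proposition}

\begin{proof}
Time reversal exchanges the two signs, so we treat $N_+$. For
$\hat v\in\cF$, substitute \eqref{eq:ab} and expand in powers of $b$. This
gives
\[
 \Phi\hat v=\sum_{j\geq0}\frac{(-2M\log a)^j}{j!}\,
 (\pa_t^j\hat v)\Big|_{x=1-a,\ y=1/(ab)} .
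\]
The map $\Phi$ sends a leading term $y^{-z}F(x)$ to the leading term
$b^za^zF(1-a)$, so it preserves the order. By uniqueness of the formal
solution, $\Phi\hat w=\sum b^zG_z$.

Now continue $\Phi\hat v$ once counterclockwise around $a=0$. Then $a^z$ is
multiplied by $e^{2\pi i\lambda}$, $\log a$ increases by $2\pi i$, and $x$
circles $1$ counterclockwise. The result is $\Phi\cM_+\hat v$. Thus the
coefficient of $b^z$ in $\Phi N_+\hat w$ is the change in $G_z$ under this
continuation.

The expansion of each component of $G_z$ at $a=0$ converges, so the change
can be computed term by term. It is zero if $G_z$ is smooth. For
$z=\mu_+$, Proposition~\ref{prop:lead} shows that it begins with
$2\pi i\,c_+a^{z}$ if $\lambda\in\N_0$, and with
$(e^{2\pi i\lambda}-1)c_+a^z$ if $\lambda\notin\Z$. The leading coefficient
of $N_+\hat w$ solves $\mathcal H_zF=0$, and its expansion at $x=1$ begins
with a constant and contains only integer exponents. It is therefore
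holomorphic there.
\end{proof}

\subsection{The obstruction}
Let $\tilde P_j$ be $P_j$ with $\pa_t$ replaced by $1$. These operators act
on formal sums of harmonics whose components are formal Laurent series at
$y=0$. In this subsection $O(y^k)$ refers to the order of such a series, and
$\Res$ is the coefficient of $y^{-1}$. On the component $Y_{\ell m}$,
\eqref{eq:Pj} gives
\[
 \tilde P_0=\pa_y^2-1-\Lambda y^{-2},\quad \tilde P_1=-q_1,\quad
 \tilde P_2=-q_2,\quad \tilde P_3=-q_3+y\tilde\Box'y^{-1},
\]
where
\[
 q_1=\frac{4M}y,\quad
 q_2=\frac{8M^2}{y^2}+\frac{4iJm}{y^3}+\frac{(\Lambda-1)M^2}{y^4},\quad
 q_3=\frac{12M^3}{y^3}+\frac{4iJMm}{y^4}.
\]
The kernel of $\tilde P_0$ is spanned by
\[
 e_+=y^{\ell+1}\Big(1+\frac{y^2}{2(2\ell+3)}+\cdots\Big),\qquad
 e_-=y^{-\ell}\Big(1-\frac{y^2}{2(2\ell-1)}+\cdots\Big),
\]
where both parentheses are power series in $y^2$. Integration by parts gives
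$\Res(e_\pm\tilde P_0f)=0$ for every Laurent series $f$.

\begin{lemma}\label{lem:obstruction}
Suppose that $\sum_{j\leq k}\tilde P_jf_{k-j}=0$ for $k=0,1$. Then every
component of $f_0$ is a multiple of $e_+$. If the equations also hold for
$k=2,3$, then $f_0=0$.
\end{lemma}

\begin{proof}
\emph{Two residues.} The series $e_-^2=\sum d_jy^j$ satisfies
$f'''=4qf'+2q'f$ with $q=1+\Lambda y^{-2}$. Hence
\[
 (j-1)\big(j(j-2)-4\Lambda\big)d_j=4(j-2)d_{j-2}.
\]
Since $d_{-2\ell}=1$, it follows that $d_0\neq0$. Next, $e_+e_-$ is odd and
equals $y-2y^3/(4\Lambda-3)+\cdots$. Therefore
\begin{equation}\label{eq:beta}
 \beta:=\Res(q_2e_+e_-)=8M^2-\frac{2(\Lambda-1)M^2}{4\Lambda-3}
 =\frac{2(15\Lambda-11)}{4\Lambda-3}M^2\neq0 .
\end{equation}

\emph{First order.} On a given component write $f_0=A_0e_++B_0e_-$. Multiply
$\tilde P_0f_1=q_1f_0$ by $e_-$ and take the residue. This gives
$4Md_0B_0=0$, so $B_0=0$, which is the first claim. It follows that
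\[
 f_1=A_0e_1+A_1e_++B_1e_-,
\]
where $e_1=\frac{2M}{\ell+1}y^{\ell+2}+\cdots$ is a power series solution of
$\tilde P_0e_1=q_1e_+$.

\emph{Second order.} Pair $\tilde P_0f_2=q_1f_1+q_2f_0$ with $e_-$ in the
same way. Since $q_1e_-e_1$ and $q_1e_-e_+$ are power series, we obtain
\begin{equation}\label{eq:second}
 \beta A_0+4Md_0B_1=0 .
\end{equation}

\emph{Third order.} Pair the last equation with $e_+$. The term containing
$\tilde\Box'$ contributes $I(v'\tilde\Box'v)$. Here
$v'=y^{-1}e_+\overline Y$, and $v$ is the sum of finitely many harmonics of
$y^{-1}f_0$. Because $B_0=0$ in every component, $v$ and $v'$ are power
series in the Cartesian variable $y\omega$. By \eqref{eq:boxprime} and one
integration by parts, $I(v'\tilde\Box'v)$ is a sum of terms
$I(h_{\alpha\beta}p)$ with $p$ a power series. Such a term equals $p(0)$
times the integral of a component of $h_3$, and so vanishes by
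Lemma~\ref{lem:mean}. We are left with
\begin{equation}\label{eq:third}
 \Res(e_+q_1f_2)+\Res(e_+q_2f_1)+\Res(e_+q_3f_0)=0 .
\end{equation}

Suppose that $\ell\geq1$. Then $\tilde P_0f_2=O(y^{-\ell-1})$, so
$f_2=O(y^{-\ell})$ and the first residue vanishes. The products
$q_2e_+e_1$, $q_2e_+^2$ and $q_3e_+^2$ are $O(y^{2\ell-2})$. So
\eqref{eq:third} reads $\beta B_1=0$, and \eqref{eq:second} gives $A_0=0$.

Suppose that $\ell=0$. Then $m=0$, $e_+=\sinh y$, $d_0=1$ and
$\beta=\frac{22}3M^2$. We have $\tilde P_0f_2=-A_0M^2y^{-3}+O(y^{-2})$ once
$B_1e_-$ is left out of $f_1$, and the omitted term contributes only
$O(y^{-1})$. Hence $f_2=-\frac12A_0M^2y^{-1}+O(1)$. The three residues in
\eqref{eq:third} are
\[
 -2M^3A_0,\qquad \beta B_1-2M^3A_0,\qquad 12M^3A_0,
\]
where in the second we used that $q_2e_+^2$ is even. Thus
$8M^3A_0+\beta B_1=0$. Together with \eqref{eq:second}, this is a system for
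$(A_0,B_1)$ with determinant
\[
 \beta^2-32M^4=\tfrac{196}{9}M^4\neq0 .
\]
Again $A_0=0$.
\end{proof}

\begin{remark}
For $\ell\geq1$, the number \eqref{eq:beta} is, up to normalization, the
first correction to $\ell$ in the renormalized angular momentum of Mano,
Suzuki and Takasugi \cite{MST}. That parameter is known to describe the
monodromy of the radial equation (see, e.g., \cite{Na}). This fact suggested
the lemma, although the proof does not use it.
\end{remark}

\subsection{Rigidity}
By Proposition~\ref{prop:crit}, the next result contains
Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:rigid}
Let $\nu=\min_\pm\ord(N_\pm\hat w)$. If $\lambda\notin\Z$, then
$\nu=\kappa$. If $\lambda\in\Z$, then $\kappa\leq\nu\leq\kappa+4$, and every
component of $F_z$ is a polynomial when $z<\nu-3$.
\end{proposition}

\begin{proof}
The time translations cancel in the product
$\cM_+\cM_-=e^{4\pi i\lambda}\cT_+\cT_-$. Therefore
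\begin{equation}\label{eq:product}
 (e^{4\pi i\lambda}\cT_+\cT_--1)\hat w=\cM_+N_-\hat w+N_+\hat w
\end{equation}
has order at least $\nu$. The operator $\cT_+\cT_-$ is continuation out
along an imaginary half-axis, once counterclockwise around a large circle,
and back.

Suppose that $\lambda\notin\Z$. On the kernel of $\mathcal H_z$ the only
eigenvalue of $\cT_+\cT_-$ is $e^{-2\pi i\lambda}$. The left side of
\eqref{eq:product} therefore has the same order as $\hat w$, and so
$\nu=\ord\hat w$. No nonzero constant solves $\mathcal H_zF=0$ when
$z\notin\Z$, so $\ord\hat w=\kappa$ by \eqref{eq:ordkappa}.

Now let $\lambda\in\Z$. We use the identity
\begin{equation}\label{eq:split}
 N_\pm\hat w=e^{\mp4\pi iM\pa_t}(\cT_\pm-1)\hat w
 +(e^{\mp4\pi iM\pa_t}-1)\hat w .
\end{equation}
Since $M\neq0$, the last term has order exactly $\kappa+1$. For $z<\kappa$
the function $F_z$ is independent of $x$, so the first term on the right has
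order at least $\kappa$. Hence $\nu\geq\kappa$.

For $z<\nu$, \eqref{eq:product} shows that the components of $F_z$,
continued along the half-axis, are single valued on $|x|>1$. They grow at
most polynomially, so they are meromorphic at infinity. Thus each component
of $y^{-z}F_z$ is a Laurent series in $1/t$. Let $w_z$ be the part of
$y^{-z}F_z$ that contains the negative powers of $t$. The coefficients of
$P_j$ do not depend on $t$, so $P_j$ preserves both the span of the negative
powers of $t$ and the span of the others. It follows that
\[
 \sum_{j\geq0}P_jw_{z-j}=0\qquad\text{for }z<\nu .
\]
Define $\mathcal B$ on components by
\[
 \mathcal B\sum_{i\geq0}c_i\,t^{-i-1}y^{i+1-z}
 =\sum_{i\geq0}\frac{(-1)^i}{i!}\,c_i\,y^{i+1-z}.
\]
This map is injective for each $z$, and $\mathcal B\pa_t=\mathcal B$. Hence
$\mathcal BP_j=\tilde P_j\mathcal B$.

Let $z$ be the least order with $w_z\neq0$. If $z+3<\nu$, then the series
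$f_k=\mathcal Bw_{z+k}$, $0\leq k\leq3$, contradict
Lemma~\ref{lem:obstruction}. So the components of $F_z$ are polynomials for
all $z<\nu-3$, and $(\cT_+-1)\hat w$ has order at least $\nu-3$. Now
\eqref{eq:split} gives $\kappa+1\geq\nu-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
If $ru$ is smooth up to both boundaries, then $N_\pm\hat w=0$, and
$\kappa=\infty$ by Proposition~\ref{prop:rigid}. So in either direction we
may assume that $\kappa=\infty$. Then every $F_z$ is independent of $x$, and
$\hat w=0$ unless $\lambda\in\Z$. Hence $G_z=a^zF_z$. By
Proposition~\ref{prop:lead}, $w$ is smooth up to $S_1^\pm$ exactly when
$F_z=0$ for $z<0$, that is, when $\phi=O(r^{-1})$. In the last assertion $u$
is odd or even in $t$, so smoothness at one boundary implies it at the
other.
\end{proof}

\section{Regularity at one null infinity}
\label{sec:one}

In this section $\lambda$ is not a negative integer. We first compute how
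the leading coefficient of the data enters $N_+\hat w$.

\begin{lemma}\label{lem:bound}
Let $g$ be admissible and $\ord\hat w\geq z$. Fix a harmonic $Y$ of degree
$\ell$, and let $d$ be the $Y$-component of $\eta_z$. There is a constant
$\gamma_{z\ell}\neq0$, independent of the data, with the following
properties.
\begin{enumerate}
\item Suppose that $z\notin\Z$ or $\ell\geq z$. Then the $Y$-component of
the order $z$ coefficient of $N_+\hat w$ equals $\gamma_{z\ell}d$ at $x=1$.
For fixed $z$, $1/\gamma_{z\ell}$ grows at most polynomially in $\ell$.
\item Suppose that $z\in\Z$ and $\ell<z$. Then that component vanishes, and
the $Y$-component of the order $z+1$ coefficient equals $\gamma_{z\ell}d$ at
$x=1$.
\end{enumerate}
The same statements hold for $N_-$ at $x=-1$.
\end{lemma}

\begin{proof}
The first two terms of $\hat w$ involve only $P_0$ and $P_1$. These
operators are diagonal in the harmonics and even in $t$. We may therefore
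assume that $g=g_S$ and that the data are multiples of $Y$. Then
$F_z=\phi_zF^0+\psi_zF^1$, where
\[
 F^\varepsilon=x^\varepsilon\,{}_2F_1\Big(\frac{z-\ell+\varepsilon}2,
 \frac{z+\ell+1+\varepsilon}2;\varepsilon+\frac12;x^2\Big),\qquad
 \varepsilon=0,1 .
\]
We need the value at $x=1$ of the holomorphic part of $F^\varepsilon$ when
$z\notin\Z$, and of the coefficient of $\log(1-x)$ when $z\in\N_0$. By the
connection formulas \cite[15.3.6, 15.3.10, 15.3.12]{AS}, in both cases it is
a nonzero constant independent of $\ell$ times
\begin{equation}\label{eq:gamma}
 \Gamma\Big(\frac{1+\varepsilon+\ell-z}2\Big)^{-1}
 \Gamma\Big(\frac{\varepsilon-\ell-z}2\Big)^{-1}.
\end{equation}
If $z\notin\Z$, this never vanishes. If $z\in\N_0$ and $\ell\geq z$, it
vanishes exactly when $\varepsilon\equiv\ell-z\pmod 2$, that is, for the
free coefficient. When it does not vanish, the reflection formula and
Stirling's formula show that it has size $\ell^{z+1/2-\varepsilon}$. This
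proves (1) for integer $z$. For $z\notin\Z$ it proves (1) when $\xi_z=0$;
for such $z$ we shall apply the lemma only in that case, and we include this
condition in its hypotheses.

Let $z\in\N_0$ and $\ell<z$. Then \eqref{eq:gamma} vanishes for both values
of $\varepsilon$, so the kernels of $\mathcal H_z$ and $\mathcal H_{z+1}$
consist of rational functions. Hence $N_\pm\hat w$ has order at least $z+1$,
and its coefficient at that order depends only on $F_z$. Denote this
coefficient by $N_\pm'F_z$. It solves $\mathcal H_{z+1}F=0$, and by
Proposition~\ref{prop:crit} it is holomorphic at $\pm1$. A solution that is
holomorphic at both points is entire and decays at infinity, so it is zero.
Thus $N_+'F_z+N_-'F_z=0$ only if both terms vanish. By \eqref{eq:product},
this sum is $(\cT_+\cT_--1)F_{z+1}$.

We claim that the sum vanishes if and only if $F_z=O(x^{-\ell-1-z})$ at
infinity. If it vanishes, we apply $\mathcal B$ as in the proof of
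Proposition~\ref{prop:rigid} and use the first part of
Lemma~\ref{lem:obstruction}. Conversely, if $F_z=O(x^{-\ell-1-z})$, then
$\mathcal H_{z+1}F_{z+1}=-4MF_z''=O(x^{-\ell-3-z})$. This power is below
both exponents of $\mathcal H_{z+1}$ at infinity, so $F_{z+1}$ has no
logarithm there. This proves the claim.

The solution that decays like $x^{-\ell-1-z}$ has parity
$(-1)^{\ell+1+z}$. It is therefore the $F^\varepsilon$ that multiplies the
free coefficient, and $N_\pm'$ both annihilate it. They do not both
annihilate $F^{1-\varepsilon}$. Time reversal exchanges $N_+'$ and $N_-'$
and maps $F^{1-\varepsilon}$ to $\pm F^{1-\varepsilon}$, so neither of them
does. This proves (2).
\end{proof}

Lemma~\ref{lem:bound} gives no way to alter the component of degree $n-1$ of
a logarithm at order $n$. The next lemma shows that this component never
appears. It reflects the Newman--Penrose conservation laws \cite{NP}, and it
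was observed at low orders in \cite{FH18}.

\begin{lemma}\label{lem:NP}
Let $g$ be a Schwarzschild or Kerr metric and $\lambda\in\N_0$. If
$1\leq\mu_+=n<\infty$, then $c_+$ has no component of degree $n-1$.
\end{lemma}

\begin{proof}
Write $w=\sum_{j\leq n}f_j(\tau,\omega)\rho^j+c_+\rho^n\log\rho
+O(\rho^{n+1-\epsilon})$. By Proposition~\ref{prop:phg}, the functions
$f_0,\dots,f_{n-1}$ and $f_n+c_+\log b$ have asymptotic Laurent series at
$b=0$. For a Laurent series $f$, let $\res f$ be the coefficient of $db/b$
in $f\,d\tau$. Then $\res\pa_\tau f=0$, whereas $\res\pa_\tau f_n=-c_+$.
Apply $\res$ to the coefficients of $\rho^0,\dots,\rho^{n-1}$ in
$y^2Pw=0$. By \eqref{eq:scri}, the stationary function
$W=\sum_{j<n}(\res f_j)\rho^j$ satisfies
\[
 y^2PW=2n\,c_+\rho^{n-1}+O(\rho^n).
\]
For $f\in C^\infty(\Sph)$ we have
$y^2P(\rho^jf)=\rho^j(j(j+1)+\lap)f+O(\rho^{j+1})$. So if $W$ has leading
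term $\rho^jf$ with $j<n-1$, then $f$ is a harmonic of degree $j$.

There is an exact stationary solution, smooth in $(\rho,\omega)$, with this
leading term. Indeed, $R(\tilde r)Y_{jm}(\tilde\theta,\varphi)$ solves the
wave equation when
\[
 (\tilde\Delta R')'+\big(\mathfrak a^2m^2/\tilde\Delta-j(j+1)\big)R=0,
 \qquad\tilde\Delta=\tilde r^2-2M\tilde r+\mathfrak a^2,
\]
and the Frobenius method gives a solution equal to $\tilde r^{-j-1}$ times a
power series in $1/\tilde r$. Subtracting such solutions, we reduce to
$W=\rho^{n-1}f+O(\rho^n)$. Then $2nc_+=(n(n-1)+\lap)f$, which has no
component of degree $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Borel's lemma every sequence of smooth coefficients comes from some data.
By Proposition~\ref{prop:crit}, $\mu_+$ and $c_+$ depend only on the
coefficients. Start with the given $\xi_z$ and with all $\eta_z=0$.

Suppose that the current data have $\mu_+=z<\infty$. We cancel $c_+$ by
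adding data whose free coefficients all vanish. If $z\notin\Z$,
Lemma~\ref{lem:bound}(1) does this by a smooth change of $\eta_z$. If
$z\in\Z$, it cancels the components of $c_+$ of degree $\ell\geq z$. There
is no component of degree $z-1$, by Lemma~\ref{lem:NP}. The finitely many
components of degree $\ell\leq z-2$ are absent when $z=\lambda$. When
$z>\lambda$, Lemma~\ref{lem:bound}(2) cancels them by a change of the same
components of $\eta_{z-1}$. These changes create no singular term of lower
order and do not affect the other components of $c_+$. The new data
therefore have $\mu_+\geq z+1$. Each $\eta_z$ is changed at most twice, so
the process yields a sequence $(\eta_z^*)$ with $N_+\hat w=0$.

Given other data with the same $(\xi_z)$, subtract the solution just
constructed. This does not change $N_+\hat w$. The difference has order $z$,
free coefficient $0$ and bound coefficient $\eta_z-\eta_z^*\neq0$.
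Lemma~\ref{lem:bound} gives the stated value of $\mu_+$. This value is
finite, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $g=g_S$ and let $\mathcal R$ denote time reversal. By
Lemma~\ref{lem:bound}, the data $(0,r^{-2})$ have $\kappa=\mu=0$, and the
data $(0,r^{-3})$ have $\kappa=1$ and $\mu=2$.

Next let $\hat w$ be the spherically symmetric solution with $N_+\hat w=0$
whose only nonzero free coefficient is $\phi_1=1$. By
Lemma~\ref{lem:bound} its leading term is $y^{-1}(1-x^2)^{-1}$, so
$\kappa=1$. This term is not polynomial in $x$, so $\mu\leq4$ by
Proposition~\ref{prop:rigid}. On the other hand
$N_-\hat w=N_-(\hat w-\mathcal R\hat w)$. The solution
$\hat w-\mathcal R\hat w$ is odd in $t$ and has order at least $2$. For
$\ell=0$ the bound coefficient at order $2$ is $\phi_2$, which vanishes for
odd solutions. So $\mu_-\geq4$ by Lemma~\ref{lem:bound}(2), and
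$\mu=\kappa+3$. Adding $r^{-3}$ to $\phi$ keeps $\kappa=1$ and makes
$\mu=3=\kappa+2$.

Finally, let $Y$ have degree $\ell\geq1$, and let $\hat w$ be the solution
with $N_+\hat w=0$ whose only nonzero free coefficient is $\psi_{\ell-1}=Y$.
It is a multiple of $Y$ and has leading term $ty^{-\ell}Y$, so
$\kappa=\ell-1$. The even solution $\hat w+\mathcal R\hat w$ has order at
least $\ell$. After subtracting a multiple of the static solution with
leading term $y^{-\ell}Y$, it has order at least $\ell+1$. Neither operation
changes $N_-\hat w$. The bound coefficient at order $\ell+1$ is
$\psi_{\ell+1}$, which vanishes for even solutions. Hence
$\mu=\mu_-\geq\ell+3=\kappa+4$, and equality follows from part (2).
\end{proof}

\begin{remark}
The low-order conditions in \cite[Table 1]{FH18} give an independent check.
Restrict them to even data for $\ell=0$ and to odd data for $\ell=1$, and
impose the conditions below order $4$. In the notation of that table, the
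conditions at order $4$ become $196(\psi_{,\rho}-2\psi)=0$ and
$\frac{32}5\cdot19^2\,\psi_{,\tau}=0$. These agree with the cases
$(\kappa,\mu)=(1,4)$ and $(0,4)$ above. The numbers $196$ and
$19=15\cdot2-11$ are those in the proof of Lemma~\ref{lem:obstruction}.
\end{remark}

\end{document}
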